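\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\Eu}{{\rm{Eu}}}
\newcommand{\dist}{{\rm{dist}}}
\renewcommand{\d}{{\rm{d}}}
\newcommand{\m}{\setminus}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}

\begin{document}

\title[Euler obstruction and topological type]
{Euler obstruction and the topological type of non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We attach to every complex analytic germ $Z$ a hypersurface germ with triple
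locus $Z$, in such a way that two of these hypersurfaces are topologically
equivalent exactly when their triple loci are homeomorphic. The Milnor
fibration, the L\^e numbers and the Euler obstruction do not depend on $Z$.
It follows that a hypersurface can be topologically a product along a singular
subvariety, for instance along any irreducible curve germ.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For hypersurface germs with at most an isolated singularity, the Milnor number
$\mu$ and the embedded topology are tied together in three ways:

\begin{enumerate}
\item a germ with the topological type of a hyperplane has $\mu=0$, so it is
nonsingular;
\item a family is topologically trivial if and only if $\mu$ is constant;
\item in a given dimension, only finitely many topological types share the
same $\mu$.
\end{enumerate}

The first fact goes back to Milnor \cite{Mi} and the third comes from finite
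determinacy. The second is due to L\^e--Ramanujam \cite{LR} and Timourian
\cite{Tim}; the case of surfaces is the subject of the recent preprint
\cite{OA1}. Families as in (b) are equimultiple, by Fern\'andez de Bobadilla
and Pe\l ka \cite{FP}, although the topological type of a single germ does not
determine its multiplicity \cite{OA2}.

For non-isolated singularities several invariants take the place of $\mu$.
Among them are Massey's L\^e numbers \cite{Ma}, the polar multiplicities and
the local Euler obstruction \cite{LT}. For a function $f$ on the hypersurface
there are also L\^e's Milnor number $\mu(f)$ and the Euler obstruction $\Eu_f$
of \cite{BMPS}, which are compared by Seade, Tib\u ar and Verjovsky in
\cite{STV}. One would like to know what remains of (a), (b) and (c).

Concerning (b), Fern\'andez de Bobadilla \cite{FB1} found families with constant
L\^e numbers and non-constant topological type. The analogue of (a) asks whether
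the maximal subvarieties along which a hypersurface is topologically a product
are nonsingular. This is true for the open stratum, by A'Campo's theorem
\cite{AC}. For a one-dimensional critical locus it is predicted by the
conjectures of L\^e and of Fern\'andez de Bobadilla, see \cite{FB2,Po}. In the
examples of Brian\c con and Speder \cite{BS} the Whitney conditions fail along
such a subvariety, but the subvariety is still smooth.

We show that the topological classification of hypersurface germs contains the
classification of \emph{all} analytic germs up to abstract homeomorphism, and
that this happens with the above invariants held fixed. To a germ
$Z=g^{-1}(0)$ we attach an explicit function $F_g$ of multiplicity three, with
triple locus $Z$. Two such functions are topologically right equivalent if and
only if the germs $Z$ are homeomorphic (Theorem \ref{t:main}), while their
numerical invariants always agree (\S\ref{s:numbers}). The analogue of (c)
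therefore fails, and so does that of (a): every analytic germ which is a
topological manifold is a topological equisingularity stratum of some
hypersurface. We also deduce that topological cancellation fails for
hypersurface germs, that topological equivalence does not imply subanalytic
equivalence, and that the multiplicity and the Euler obstruction of a singular
stratum are not bi-Lipschitz invariants of the function (\S\ref{s:strata}).

It is easy to write down a hypersurface whose topology remembers $Z$. The
function $\sum x_jg_j$ is used in \cite{FB3} to realize the complement of $Z$ as
a Milnor fibre, but it also remembers the singularities of the individual
equations. The difficulty is to remember \emph{nothing but} the homeomorphism
type of $Z$. We do this by substituting $g$ into a cubic form with vanishing
Hessian. Such forms go back to Gordan and Noether \cite{GN}, and the cubic
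families of \cite{FB1} are the closest predecessors of our construction. Related
in spirit are Vakil's universality theorems \cite{Va} and the topologically
invisible singular fibres of Corr\^ea, Koll\'ar, Schreieder and Wang
\cite{CKSW}, which are global in nature.

\section{Topological type and triple locus}\label{s:type}

\begin{definition}\label{d:F}
Let $g=(g_1,\ldots,g_p):(\bC^k,0)\to(\bC^p,0)$ be holomorphic and not
identically zero, and let $Z=g^{-1}(0)$. Put $r=p+1$ and $n=k+2p+7$. On $\bC^n$,
with coordinates $x=(x_0,\ldots,x_{r+1})$, $v=(v_0,v_1)$, $w=(w_0,\ldots,w_r)$
and $u=(u_1,\ldots,u_k)$, define
\[
F_g=\sum_{j=0}^{r}(x_jv_0+x_{j+1}v_1)\,w_j+v_0\sum_{j=1}^{p}g_j(u)\,w_j,
\qquad X_g=F_g^{-1}(0).
\]
\end{definition}

We identify $Z$ with $\{x=v=w=0,\ g(u)=0\}\subset\bC^n$. The derivatives of
$F_g$ of order at most two generate the ideal $(x,v,w,g)$. Hence $F_g$ has
multiplicity three along $Z$ and at most two elsewhere. Its critical locus has
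codimension at least three, so $X_g$ is reduced and normal.

\begin{theorem}\label{t:main}
Let $g,g':(\bC^k,0)\to(\bC^p,0)$ have zero sets $Z,Z'$ contained in
$\bC^m\times\{0\}$, where $2m\le k$. The following are equivalent:
\begin{enumerate}
\item the germs $(Z,0)$ and $(Z',0)$ are homeomorphic;
\item there is a homeomorphism $\Phi$ of $(\bC^n,0)$ with
$F_{g'}\circ\Phi=F_g$;
\item the germs $(X_g,0)$ and $(X_{g'},0)$ are homeomorphic.
\end{enumerate}
More precisely, every homeomorphism $X_g\to X_{g'}$ takes $Z$ onto $Z'$, and
every homeomorphism $\varphi:(Z,0)\to(Z',0)$ extends to some $\Phi$ as in
{\rm (b)}. If $\varphi$ preserves the coordinate $u_1$, then $\Phi$ may be
chosen to preserve it too.
\end{theorem}

Any two analytic germs can be presented as in the theorem. One adds new
coordinates, includes them among the equations, and completes the shorter list
of equations by zeros.

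In this section we construct $\Phi$. The assertion about $X_g\to X_{g'}$ is
proved in \S\ref{ss:fibre}, and (b) clearly implies (c).

Let $E$ be the vector space of triples $y=(A,v,w)$, where $A=(a_{ij})$ is a
$2\times(r+1)$ matrix, with rows and columns numbered from $0$. Consider the
cubic form $P$ and the linear map $\ell:E\to\bC^r$ given by
\[
P(y)=v^{T}Aw,\qquad \ell_j(y)=a_{0,j}-a_{1,j-1}\quad(1\le j\le r).
\]
If we write
\[
A=\begin{pmatrix}x_0&x_1+s_1&\cdots&x_r+s_r\\ x_1&x_2&\cdots&x_{r+1}\end{pmatrix},
\]
then $(x,s,v,w)$ are linear coordinates on $E$ and $\ell(y)=s$. Thus $\bC^n$ is
identified with the submanifold
\begin{equation}\label{eq:M}
M_g=\{(y,u)\in E\times\bC^k \mid \ell(y)=(g(u),0)\},
\end{equation}
and $F_g=P\circ\iota$, where $\iota:M_g\to E$ is the projection. The last
coordinate of $\bC^r$ is deliberately left unused.

\begin{lemma}\label{l:fields}
Let $\mathfrak g$ be the space of linear vector fields on $E$ which annihilate
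$P$. For every $y\ne0$, the map $\mathfrak g\to\bC^r$,
$\xi\mapsto\ell(\xi(y))$, is surjective.
\end{lemma}

\begin{proof}
A non-zero linear combination $\sum c_j\ell_j$ is the form
$A\mapsto{\rm tr}(C^TA)$, where
\[
C=\begin{pmatrix}0&c_1&\cdots&c_{r-1}&c_r\\ -c_1&-c_2&\cdots&-c_r&0\end{pmatrix}.
\]
If $c_j$ is the first non-zero coefficient, the minor formed by the columns
$j-1$ and $j$ equals $c_j^2$. So $C$ has rank two. We assume that this form
vanishes on all the vectors $\xi(y)$, and show that $C$ has rank at most one.
In the fields below, the components which are not written are zero.

Suppose $v\ne0$ and put $v^\perp=(-v_1,v_0)^T$. The fields
$\dot A=v^\perp b^T$, for $b\in\bC^{r+1}$, belong to $\mathfrak g$. They give
$C^Tv^\perp=0$.

Suppose $w\ne0$. The fields $\dot A=a\,(Sw)^T$, for $a\in\bC^2$ and $S$
skew-symmetric, belong to $\mathfrak g$. They give $CSw=0$ for all such $S$, and
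the vectors $Sw$ fill a hyperplane of $\bC^{r+1}$.

Suppose $A\ne0$. The fields $\dot A=AB$, $\dot w=-Bw$, for any square matrix
$B$, belong to $\mathfrak g$. They give $C^TA=0$.

In each case $C$ has rank at most one, which is a contradiction.
\end{proof}

\begin{remark}\label{r:product}
By the lemma, near any $y\ne0$ there are holomorphic vector fields which
annihilate $P$ and lift the coordinate fields of $\bC^r$. Their flows identify
$(E,y)$ with $\ell^{-1}(\ell(y))\times\bC^r$, so that $\ell$ is the second
projection and $P$ is independent of the second factor. Consequently, near a
point $(y,u)\in M_g\m Z$, the function $F_g$ is analytically equivalent over
$\bC^k$ to the restriction of $P$ to $\ell^{-1}(\ell(y))$, regarded as a
function on $\ell^{-1}(\ell(y))\times\bC^k$.
\end{remark}

The next statement is the main step. No relation between the equations $g$ and
$g'$ is assumed in its first part.

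\begin{proposition}\label{p:transport}
Let $g,g':(\bC^k,0)\to(\bC^p,0)$ have zero sets $Z,Z'$, and let $h$ be a
homeomorphism of $(\bC^k,0)$ with $h(Z)=Z'$. Then there is a homeomorphism
$\Phi:(M_g,0)\to(M_{g'},0)$ which covers $h$, equals $h$ on $Z$, and satisfies
$F_{g'}\circ\Phi=F_g$.

If $h$ is bi-Lipschitz and the ratio $|g'\circ h|/|g|$ is bounded above and
below by positive constants, then $\Phi$ is bi-Lipschitz.
\end{proposition}

\begin{proof}
Fix Hermitian inner products. Let $\Xi(y):\mathfrak g\to E$ be the evaluation
at $y$, and put $L(y)=\ell\circ\Xi(y)$. By Lemma \ref{l:fields} the formula
\[
V(y,\sigma)=\Xi(y)\,L(y)^*\bigl(L(y)L(y)^*\bigr)^{-1}\sigma,
\qquad y\in E\m\{0\},\ \sigma\in\bC^r,
\]
defines a smooth map. It is linear in $\sigma$ and homogeneous of degree zero in
$y$. Hence, for some constant $c$,
\begin{equation}\label{eq:V}
\d P_y(V)=0,\qquad \ell(V)=\sigma,\qquad |V|\le c|\sigma|,\qquad
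|D_yV|\le c\,|\sigma|/|y|.
\end{equation}

Let $s,s'\in\bC^r$ be the ends of a segment which misses the origin, and let
$\ell(y)=s$. The trajectory of $V(\cdot,s'-s)$ starting at $y$ has bounded speed
and is mapped by $\ell$ to this segment. It therefore stays away from $0\in E$
and exists up to time one. Denote its end point by $\tau_{s,s'}(y)$. This gives
a diffeomorphism $\tau_{s,s'}:\ell^{-1}(s)\to\ell^{-1}(s')$ with inverse
$\tau_{s',s}$. It depends continuously on $s$ and $s'$, and by (\ref{eq:V}) it
satisfies
\begin{equation}\label{eq:tau}
P\circ\tau_{s,s'}=P,\qquad |\tau_{s,s'}(y)-y|\le c\,|s'-s|.
\end{equation}
We also let $\tau_{0,0}$ be the identity of $\ell^{-1}(0)$.

Now consider three continuous maps $\bC^k\to\bC^r=\bC^p\times\bC$:
\[
s(u)=(g(u),0),\qquad s''(u)=(0,|g(u)|),\qquad s'(u)=(g'(h(u)),0).
\]
All three have zero set $Z$. The vector $s''(u)$ is orthogonal to the other two.
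So for $u\notin Z$ the segments $[s(u),s''(u)]$ and $[s''(u),s'(u)]$ miss the
origin. Using (\ref{eq:M}), define
\[
\Phi(y,u)=\bigl(\tau_{s''(u),s'(u)}\circ\tau_{s(u),s''(u)}(y),\ h(u)\bigr).
\]
This maps $M_g$ to $M_{g'}$, and $F_{g'}\circ\Phi=F_g$. It is continuous where
$u\notin Z$. Where $u\in Z$ we have $\Phi(y,u)=(y,h(u))$, and continuity at
these points follows from the estimate in (\ref{eq:tau}). The inverse map is
given by the same construction run backwards, so it is continuous as well.

Under the additional hypotheses, the maps $s,s',s''$ are Lipschitz and have
comparable norms. Let $\sigma$ be the difference of the ends of one of the two
segments. By orthogonality, the distance from this segment to the origin is at
least a constant times $|\sigma|$. The same lower bound then holds for $|y|$
along the corresponding trajectory. By (\ref{eq:V}), both $D_yV$ and
$D_\sigma V$ are bounded along all these trajectories, uniformly in $(y,u)$.
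Gronwall's inequality gives a uniform bound for the derivatives of the time-one
map with respect to $y$ and $\sigma$. Thus $\Phi$ is locally Lipschitz, with a
uniform constant, outside the proper analytic subset $\{u\in Z\}$. A general
real segment in $\bC^n$ avoids this subset and $\Phi$ is continuous, so $\Phi$
is Lipschitz. The same argument applies to $\Phi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}: construction of $\Phi$]
It is enough to extend $\varphi$ to a homeomorphism $h$ of $(\bC^k,0)$. We use
Klee's trick \cite{Kl}. By Tietze's theorem, $\varphi$ and $\varphi^{-1}$ extend
to continuous maps $\alpha,\beta:(\bC^m,0)\to(\bC^m,0)$. On $\bC^m\times\bC^m$
put
\begin{equation}\label{eq:klee}
h(a,b)=\bigl(b+\alpha(a),\ a-\beta(b+\alpha(a))\bigr),
\end{equation}
and let $h$ be the identity in the remaining $k-2m$ coordinates. This is a
composition of two shears and a permutation of the factors, hence a
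homeomorphism. For $a\in Z$ we have $h(a,0)=(\varphi(a),0)$.

If $\varphi$ preserves $u_1$, we apply the same formula to the other $m-1$
coordinates of $\bC^m$, with $u_1$ as a parameter. Then $h$ preserves $u_1$,
and so does $\Phi$.
\end{proof}

\section{Milnor numbers and Euler obstruction}\label{s:numbers}

In this section $g$ is any map as in Definition \ref{d:F}. The derivatives
$\partial P/\partial x_i$ are the coefficients of the product of polynomials
$(v_0+v_1T)(w_0+\cdots+w_rT^r)$. We denote the vector of these coefficients by
$v*w$. It vanishes only if $v=0$ or $w=0$, so $|v|\,|w|\le c\,|v*w|$ for some
constant $c$. Since $\partial P/\partial s_j=v_0w_j$, we get
\begin{equation}\label{eq:closure}
|\nabla_sP|\le c\,|\nabla_xP|,\qquad |\nabla_uF_g|\le c'\,|\nabla_xF_g|.
\end{equation}

\subsection{The Milnor fibre}\label{ss:fibre}

\begin{proposition}\label{p:fibre}
At every point of $Z$ the Milnor fibration of $F_g$ is trivial, and its fibre
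has the homotopy type of $S^3\times S^{2r+1}$. A point $q\in X_g$ belongs to $Z$
if and only if $H^{2r+5}(B\m X_g)\ne0$ for a small ball $B$ centred at $q$.
\end{proposition}

\begin{proof}
Write $F_g=F_0+R$, where $F_0=\sum x_i(v*w)_i$ and $R=v_0\sum g_j(u)w_j$. The
open set $\{v\ne0,\ w\ne0\}$ contains both $\{F_g\ne0\}$ and $\{F_0\ne0\}$. The
map
\[
\Theta(x,v,w,u)=\Bigl(x+R\,\frac{\overline{v*w}}{|v*w|^2},\ v,\ w,\ u\Bigr)
\]
is a diffeomorphism of this open set, and $F_0\circ\Theta=F_g$. Both $\Theta$
and its inverse move points by at most $c\,|g(u)|$. So, at a point of $Z$, the
map $\Theta$ takes the system of punctured Milnor tubes of $F_g$ to a system
cofinal with that of $F_0$. The two Milnor fibres are therefore homotopy
equivalent.

The function $F_0$ is homogeneous and independent of $u$. Its Milnor fibre
$\{F_0=1\}$ is an affine bundle over $(\bC^2\m\{0\})\times(\bC^{r+1}\m\{0\})$,
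which gives the stated homotopy type. Multiplication of $v$ by complex numbers
of modulus one trivializes the Milnor fibration of $F_g$. In particular, for
$q\in Z$ we have $B\m X_g\simeq S^1\times S^3\times S^{2r+1}$, which has
non-zero cohomology in degree $2r+5$.

Let now $q=(y,u)\notin Z$. By Remark \ref{r:product}, $B\m X_g$ has the homotopy
type of the local complement of $\{P=0\}$ at the point $y\ne0$. We claim that,
in suitable coordinates at $y$, the function $P$ depends on at most $2r+3$
variables.

If $v\ne0$, then $b=A^Tv$ and $w$ are part of a coordinate system, and
$P=b^Tw$. If $w\ne0$, then $Aw$ and $v$ are part of a coordinate system, and $P$
depends on these four variables. If $v=w=0$, then $A\ne0$. Row and column
operations with an invertible entry of $A$ as pivot, compensated by linear
changes of $v$ and $w$, bring $P$ to the form
$v_0w_0+v_1\sum_{j=1}^r a_jw_j$. This proves the claim.

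The local complement thus has the homotopy type of a Stein manifold of dimension
$2r+3$, and has no cohomology in degree $2r+5$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
By Alexander duality, the reduced cohomology of $B\m X_g$ is determined by $n$
and by the local homology groups of $X_g$ at $q$. So Proposition \ref{p:fibre}
characterizes $Z$ in terms of the topological space $X_g$. Every homeomorphism
$X_g\to X_{g'}$ therefore takes $Z$ onto $Z'$, and (c) implies (a).
\end{proof}

\subsection{L\^e numbers and polar multiplicities}\label{ss:polar}

We recall the following from \cite{GG}. Let $I$ be an ideal on a
pure-dimensional space $S$. A system of generators embeds the blow-up $Y$ of $I$
in a product $S\times\bP^N$. Intersect $Y$, respectively its exceptional
divisor, with general linear subspaces of $\bP^N$, and push down to $S$. This
gives the \emph{polar cycles}, respectively the \emph{Segre cycles}, of $I$.
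Their multiplicities at a given point depend only on the integral closure of
$I$.

Take for $I$ the Jacobian ideal $J(F)$ of a reduced function. On the ambient
space, the multiplicities of the Segre cycles are the generic L\^e numbers of
$F$. On $X=F^{-1}(0)$, the multiplicities of the polar cycles are the polar
multiplicities $m_i(X)$, indexed by codimension. The formula of L\^e and
Teissier \cite{LT} states that $\Eu_X=\sum(-1)^im_i(X)$.

\begin{proposition}\label{p:polar}
At every point $z\in Z$, the generic L\^e numbers of $F_g$ and the polar
multiplicities of $X_g$, indexed by codimension, equal those of $P$ and of
$\{P=0\}$ at the origin. In particular they depend only on $p$, and so does
$\Eu_{X_g}(z)$. The complex link of $X_g$ at $z$ is contractible.
\end{proposition}

\begin{proof}
By (\ref{eq:closure}), the ideals $J(F_g)$ and $\iota^*J(P)$ have the same
integral closure, so we may work with the second one. Let $S$ be either $E$ or
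$\{P=0\}$, and let $Y\subset S\times\bP(E^*)$ be the blow-up of $J(P)$ on $S$.
By (\ref{eq:closure}) again, the fibre of $Y$ over the origin misses the linear
subspace $\bP^{r-1}$ spanned by $\ell_1,\ldots,\ell_r$. This fibre therefore has
dimension at most $\dim E-1-r$.

Let $Y'$ be $Y$ itself or, when $S=E$, a component of its exceptional divisor.
Then $\dim Y'\ge\dim E-1$. Together with Remark \ref{r:product}, the above bound
shows that the fibres of $\ell:Y'\to\bC^r$ have dimension $\dim Y'-r$. Hence the
equations $\ell(y)=(g(u),0)$ cut $Y'\times\bC^k$ properly, and no component of
the intersection lies over $Z$. Outside $Z$ everything is a product, by Remark
\ref{r:product}. It follows that these intersections give, as cycles, the
blow-up of $\iota^*J(P)$ on $\iota^{-1}(S)$ and, when $S=E$, its exceptional
divisor.

Cut $Y'$ by a general linear subspace of $\bP(E^*)$ and let $\Gamma$ be the
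direct image in $E$ of the resulting cycle. It is a cone, since $P$ is
homogeneous. The subspace meets $Y'\cap\{\ell=0\}$ properly. So the zero fibre
of $\ell$ on $\Gamma$, and hence every fibre, has dimension $\dim\Gamma-r$. By
the projection formula, the corresponding cycle for $\iota^*J(P)$ is the proper
intersection $(\Gamma\times\bC^k)\cdot M_g$.

The tangent cone of $\Gamma\times\bC^k$ at $z$ is $\Gamma\times\bC^k$. The
tangent space of $M_g$ at $z$ is $\{\ell(y)=(\d g_z(u),0)\}$. It meets this cone
properly, again because all fibres of $\ell$ on $\Gamma$ have the same
dimension. Therefore the multiplicity of $(\Gamma\times\bC^k)\cdot M_g$ at $z$
equals the multiplicity of $\Gamma$ at the origin. This proves the first
assertions.

Finally, the limits at $z$ of the directions $[\d F_g]$ form a closed algebraic
subset of $\bP^{n-1}$. By (\ref{eq:closure}) it does not contain $[\d u_1]$. So
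a general linear function $l$ has empty polar curve relative to $F_g$. The
complex link of a hypersurface is a bouquet of spheres, whose number is the
intersection number of this curve with $\{l=l(z)\}$, see \cite{Le}. Hence it is
contractible.
\end{proof}

\begin{remark}
Already for $p$ and $k$ fixed there are infinitely many homeomorphism types of
germs $Z$, for instance unions of lines in a plane. So infinitely many
topological types of hypersurface germs share the same dimension, multiplicity,
L\^e numbers, polar multiplicities and Euler obstruction, and have fibre
homotopy equivalent Milnor fibrations.
\end{remark}

\subsection{Functions with $\mu(f)=\Eu_f=0$}\label{ss:functions}

For a function $f$ with an isolated singularity on a complete intersection $X$,
it is shown in \cite{STV} that $\mu(f)\ge(-1)^{\dim X}\Eu_f(X,0)\ge0$. If $X$
has at most an isolated singularity, then $\mu(f)=0$ forces $X$ to be smooth and
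$f$ to be a submersion. For hypersurfaces with non-isolated singularities, the
absence of vanishing cycles leaves room for every topological type of function.

\begin{corollary}\label{c:functions}
Let $f_g$ be the restriction of $u_1$ to $X_g$. All local Milnor fibres of $f_g$
are contractible, and $\d u_1$ vanishes on no limit of tangent spaces to the
regular part of $X_g$. Thus $\mu(f_g)=\Eu_{f_g}(X_g,0)=0$.

For $g,g'$ as in Theorem \ref{t:main}, the germs $f_g$ and $f_{g'}$ are
topologically right equivalent if and only if $u_1|_Z$ and $u_1|_{Z'}$ are.
\end{corollary}

\begin{proof}
Outside $Z$ the function $f_g$ is locally a projection, by Remark
\ref{r:product}. At a point of $Z$, scaling $(v,w)$ to zero retracts the Milnor
fibre onto its intersection with $\{v=w=0\}$, which is a ball. The assertion on
limits is (\ref{eq:closure}). It says that the section of the dual Nash bundle
defined by $\d f_g$ has no zeros, so the obstruction $\Eu_{f_g}$ is defined and
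vanishes. The last assertion is contained in Theorem \ref{t:main}.
\end{proof}

Every holomorphic function on every reduced analytic germ is of the form
$u_1|_Z$, as one sees by embedding the germ as the graph of the function.

\section{Singular equisingularity strata}\label{s:strata}

\begin{corollary}\label{c:strata}
Let $(Z,0)$ be any analytic germ homeomorphic to $(\bC^d,0)$, presented as in
Theorem \ref{t:main}. There are a cubic form $Q$ in $n-d$ variables and a
homeomorphism
\[
\Phi:(\bC^n,0)\to(\bC^{n-d}\times\bC^d,0)
\]
such that $F_g=Q\circ{\rm pr}_1\circ\Phi$ and $\Phi(Z)=\{0\}\times\bC^d$.
Moreover, $Z$ is exactly the set of points near the origin at which the germ of
$X_g$ is homeomorphic to $(X_g,0)$.
\end{corollary}

\begin{proof}
Since $Z$ has codimension $k-d$, we have $p\ge k-d$. Apply Theorem \ref{t:main}
with $g'=(u_{d+1},\ldots,u_k,0,\ldots,0)$. The function $F_{g'}$ is a cubic form
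which does not involve $u_1,\ldots,u_d$. The last assertion follows from
Proposition \ref{p:fibre}.
\end{proof}

The corollary applies to every irreducible curve germ, and to every isolated
singularity whose link is a topological sphere.

\begin{example}\label{e:cusp}
The polynomial in $14$ variables
\[
\sum_{j=0}^{3}(x_jv_0+x_{j+1}v_1)\,w_j+v_0\bigl((u_1^2-u_2^3)\,w_1+u_3w_2\bigr)
\]
is topologically a product along its triple locus, which is an ordinary cusp.
Indeed, let $t(u_1,u_2)$ be a continuous function which equals $u_1/u_2$ on the
cusp, and put $b=u_3+t(u_1,u_2)$. The homeomorphism
$h(u)=(b,\,u_1-b^3,\,u_2-b^2)$ takes the cusp onto the first axis, and
Proposition \ref{p:transport} applies with $g'=(u_2,u_3)$.
\end{example}

\begin{remark}\label{r:family}
In the situation of Corollary \ref{c:strata}, let $\gamma$ be a holomorphic arc
in $Z$ such that $\gamma(0)=0$ and $\gamma(t)$ is a smooth point of $Z$ for
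$t\ne0$. The holomorphic family $G_t(q)=F_g(q+\gamma(t))$ is topologically right
trivial. Indeed, the homeomorphisms
\[
\phi_t(q)=\Phi^{-1}\bigl(\Phi(q)+\Phi(\gamma(t))\bigr)-\gamma(t)
\]
depend continuously on $t$, fix the origin and satisfy $G_t\circ\phi_t=G_0$.
The triple locus of the germ $G_0$ is $Z$, while that of $G_t$ is smooth for
$t\ne0$. So equimultiplicity fails, by an arbitrarily large amount, for the
singular strata of a topologically trivial family of hypersurfaces.
\end{remark}

The topological type of a product does not determine the type of its factor
either.

\begin{corollary}\label{c:cancel}
There are polynomials $F,F'$ on $\bC^{24}$ whose zero sets $X,X'$ are not
homeomorphic at the origin, but which are topologically right equivalent as
germs on $\bC^{24}\times\bC$. No homeomorphism between the germs $X\times\bC$
and $X'\times\bC$ is subanalytic.
\end{corollary}

\begin{proof}
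Take $k=7$ and $p=5$, with
\[
g=(u_1^2+u_2^3+u_3^5,u_4,\ldots,u_7),\qquad g'=(u_3,u_4,\ldots,u_7),
\]
and let $F=F_g$, $F'=F_{g'}$. The link of $Z$ is the Poincar\'e homology sphere,
which is not simply connected, while $Z'=\bC^2$. By Theorem \ref{t:main}, $X$
and $X'$ are not homeomorphic.

By the double suspension theorem \cite{Ca}, the product of the cone over a
homology sphere with a line is a topological manifold. So the germ $Z\times\bC$
is homeomorphic to $\bC^3=Z'\times\bC$. Both lie in a coordinate subspace
$\bC^4\subset\bC^8$, and Theorem \ref{t:main} gives the right equivalence.

A subanalytic homeomorphism $X\times\bC\to X'\times\bC$ would restrict to one
from $Z\times\bC$ to $\bC^3$. It would take $\{0\}\times\bC$ to a subanalytic
subset of real codimension four, whose local complement is simply connected.
But the local complement of $\{0\}\times\bC$ in $Z\times\bC$ is not.
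\end{proof}

\begin{corollary}\label{c:lip}
There are polynomial germs which are bi-Lipschitz right equivalent, and whose
triple loci have different multiplicities and different local Euler
obstructions.
\end{corollary}

\begin{proof}
We use the example of Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV}.
Let $Z,Z'\subset\bC^m$ be the cones over $\bP^1\times\bP^1$ embedded in
bidegrees $(2,3)$ and $(2,5)$. Both links are diffeomorphic to $S^2\times S^3$,
and the cone over a diffeomorphism is a bi-Lipschitz map $\varphi:Z\to Z'$. In
(\ref{eq:klee}) we may take $\alpha$ and $\beta$ Lipschitz. Then $h$ is a
bi-Lipschitz homeomorphism of $\bC^k$, where $k=2m$.

Let $g$ and $g'$ consist of forms of the same large degree $e$, which define the
two smooth surfaces as subschemes of $\bP^{k-1}$. Then $|g(u)|$ is comparable to
$|u|^{e-1}\dist(u,Z)$, and likewise for $g'$. So $|g'\circ h|$ is comparable to
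$|g|$, and the second part of Proposition \ref{p:transport} applies.

The multiplicities of $Z$ and $Z'$ are $12$ and $20$. The Euler obstruction of
such a cone is the Euler characteristic of the complement of a general
hyperplane section in $\bP^1\times\bP^1$. The sections have genus $2$ and $4$,
which gives the values $6$ and $10$.
\end{proof}

\section{Further remarks}

When $g$ and $g'$ are polynomial, the constructions of \S\ref{s:type} are
defined on the whole affine space. The same proof then shows that, for
$Z,Z'\subset\bC^m$ and $2m\le k$, the polynomials $F_g$ and $F_{g'}$ are
globally topologically right equivalent if and only if the affine varieties $Z$
and $Z'$ are homeomorphic.

Our construction changes the strata of a hypersurface but never its
multiplicity. It does not decide Zariski's multiplicity question \cite{Za} for
topologically trivial families with arbitrary singular locus, nor its
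bi-Lipschitz version, for which see \cite{Sa}. Nor does it contradict the
conjectures of L\^e and Fern\'andez de Bobadilla, since $Z$ is not the whole
critical locus of $F_g$. The following example does show that, for non-isolated
singularities, the absence of vanishing cycles cannot serve as the hypothesis of
the theorem of \cite{FP}.

\begin{example}\label{e:drop}
Take $k=p=1$ and $g(u)=u$, and regard $u$ as a parameter $t$. We get the family
\[
\sum_{j=0}^{2}(x_jv_0+x_{j+1}v_1)\,w_j+t\,v_0w_1=0
\]
of hypersurfaces in $\bC^9$. By Corollary \ref{c:functions} it has no vanishing
cycles at any point, and the Euler obstruction of $t$ is zero. The member $t=0$
has a triple point. The other members have no point of multiplicity greater
than two.
\end{example}

\end{document}
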